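# A short proof of the single-interval theorem for linkages in dimension at most three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sims and Sitharam characterized the nonedges $uv$ of a graph $G$ for which, whatever the edge lengths, the possible distances between $u$ and $v$ in $\mathbb R^d$, $d\le 3$, form an interval. We give a short, self-contained proof. Both directions rest on one elementary lemma about three disjoint paths. We also show that the conjectured extension of the theorem fails in every dimension $d\ge4$.

## 1. Introduction

Graphs are finite and simple. Give each edge of $G$ a nonnegative length. A *realization* is a map $V(G)\to\mathbb R^d$ with these edge lengths. We write $|xy|$ for the distance between vertices $x$ and $y$ in a realization, and $\Omega(G,xy)$ for the set of values of $|xy|$ over all realizations. For a nonedge $uv$, the pair $(G,uv)$ has the *single interval property* ($d$-SIP) if $\Omega(G,uv)$ is an interval, possibly empty, for every choice of lengths. Using squared distances gives the same notion.

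A *cutset* is a vertex set whose deletion leaves a disconnected graph. A graph is *prime* if no clique, including the empty one, is a cutset. An *atom* of a graph is a maximal prime induced subgraph.

For $d\le3$, the *forbidden graphs* are $K_{d+2}$ and, if $d=3$, the octahedron $K_{2,2,2}$. These are the forbidden minors for $d$-flattenability [2, 3]. A *model* of a graph is a partition of its vertices into connected *branch sets* whose contraction, the *quotient*, has a forbidden graph as a spanning subgraph. It is a *$uv$-model* if $u$ and $v$ lie in different branch sets. This is the "$uv$-preserving forbidden minor" of [6].

**Theorem 1** (Sitharam–Gao for $d\le2$, Sims–Sitharam for $d=3$). *Let $1\le d\le3$ and let $uv$ be a nonedge of $G$. Then $(G,uv)$ has the $d$-SIP if and only if no atom of $G+uv$ containing $u$ and $v$ has a $uv$-model.*

**Previous work.** Sitharam and Gao [7] settled $d\le 2$ in an equivalent form and conjectured the case $d=3$. The only proof of that case known to me is by Sims and Sitharam [6]. It has several dozen lemmas, some with cases omitted. Its necessity half lists eighteen candidate configurations near $uv$ and prunes them by case analysis. Its sufficiency half uses the Belk–Connelly theory of 3-flattenable graphs [2, 3], which rests on the forbidden minors for treewidth three [1].

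**What is new.** We prove Theorem 1 in full without those classifications and without using any result of [6] or [7]. The main tool is Lemma 4, which either builds a model or finds a cutset $\{u,v,w\}$. For necessity, we also show that in a smallest counterexample both $G+uv$ and $G$ are prime, after which two cases remain. For sufficiency, we let edge lengths range over intervals, which permits a direct induction. Finally, Sims and Sitharam conjecture that Theorem 1 holds for all $d$, and Section 5 disproves this for every $d\ge4$.

**Borrowed ideas.** Contraction by zero lengths and gluing along cliques appear in [7]. From [6] we take the collinear construction in Lemma 6(d), the idea of fixing the lengths of 2-cutsets, and the use of (T1) and (T3) below. Lemmas 9 and 10 replace the star and covering theorems of [6]. The degenerate octahedron follows an idea in [3]. Lemma 2(a) is standard in clique decomposition [4].

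**Standard tools.** We use Menger's theorem and Perfect's refinement of it [5]. A *$k$-fan* from a vertex $w$ to a set $T\not\ni w$ consists of $k$ paths from $w$ to $T$ that share only $w$ and meet $T$ only at their ends. The refinement says that if a 3-fan exists, then the ends of any 2-fan are among the ends of some 3-fan.

A *$d$-tree* is built from $K_{d+1}$ by repeatedly joining a new vertex to a $d$-clique. A graph has treewidth $\operatorname{tw}\le d$ if it is a subgraph of a $d$-tree. This property is preserved by gluing graphs along a clique.

We also use three facts about *continua*, that is, nonempty compact connected sets.

* **(T1)** A compact subset of $\mathbb R^k\times\mathbb R$ is connected if its projection to $\mathbb R^k$ and all fibres of that projection are connected.
* **(T2)** A uniformly bounded sequence of continua in Euclidean space has a subsequence converging to a continuum in the Hausdorff metric.
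* **(T3)** Two continua in a rectangle that each touch all four sides must intersect.

## 2. Models, atoms and three paths

Until Section 5 we assume $d\le3$. We write $N(C)$ for the set of vertices outside $C$ with a neighbour in $C$. Two disjoint sets are *adjacent* if an edge joins them.

Disjoint connected sets in a connected graph can be *grown* into a partition into connected sets. So a model of a subgraph extends to any connected graph containing it. A model of a contraction also lifts to the original graph.

Call $(G,uv)$ *obstructed* if some prime induced subgraph of $G+uv$ containing $u,v$ has a $uv$-model. Such a model extends to an atom. So Theorem 1 says that the $d$-SIP fails exactly for obstructed pairs.

A model *separates* some vertices if they lie in pairwise different branch sets. It *splits* a set if that set is not inside one branch set. It is *exact* if its quotient is itself a forbidden graph. Every model of a graph $J$ has the following properties.

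* **(M1)** It can be made exact while keeping any three given branch sets apart. Indeed, an inexact quotient is an octahedron with at least one extra edge. The four vertices off that edge lie on a 4-cycle, and contracting any edge of this cycle gives $K_5$.
* **(M2)** Let $d=3$. If $|S|\le3$, at most one component of $J-S$ contains a branch set. For a $uv$-model and $|S|\le2$, the same holds after also deleting the edge $uv$. This is because the quotient is 4-connected.
* **(M3)** If $N(C)$ is a clique and $C$ contains no branch set, the model restricts to a model of $J-C$ with the same quotient. This is because every branch set meeting $C$ also meets $N(C)$.

**Lemma 2.**

*(a) If $A$ is an atom of $J$ and $C$ is a component of $J-A$, then $N(C)$ is a clique and a proper subset of $A$. In particular, it is a clique cutset of $J$.*

*(b) Every exact model of $J$ restricts to an exact model of some atom that meets all its branch sets. We say that this atom carries the model.*

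*(c) If a prime graph $A$ has an $st$-model and $st$ is a nonedge, then $(A,st)$ is obstructed.*

*Proof.* (a) Use induction on $|V(J)|$. Let $Q$ be an inclusion-minimal clique cutset, so that every component of $J-Q$ has neighbourhood $Q$. For one component $F$, the atom $A$ lies in $J_1=J[F\cup Q]$, and induction applies to $J_1$.

If $Q\not\subseteq A$, the other components of $J-Q$ join the component of $J_1-A$ containing $Q\setminus A$, without changing its neighbourhood. If $Q\subseteq A$, they are further components of $J-A$, with neighbourhood $Q$. Here $Q\ne A$, since otherwise $F$ contradicts the induction hypothesis.

(b) Forbidden graphs are prime. So for a clique cutset $Q$, at most one component of $J-Q$ contains a branch set. Delete another component using (M3), and repeat. This ends with a prime induced subgraph meeting every branch set. Take an atom containing it, and apply (a) and (M3).

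(c) Every clique cutset of $A+st$ contains $s$ and $t$. By (a), so does every atom. Apply (M1) and (b). ∎

**Lemma 3.** *Let $A$ carry an exact model of $J$, and let $s,t\in A$ be distinct. Let $r$ be either a common neighbour of $s,t$ in $A$, or a vertex in a component $C$ of $J-A$ with $s,t\in N(C)$. If the model splits $\{r,s,t\}$, then $A$ has an $st$-model.*

*Proof.* We may assume that $s,t$ lie in one branch set $U$, and $r$ in another, $W$. If $r\in C$, replace it by a vertex of $W$ in the clique $N(C)$. We now work in $A$.

Grow $s$ and $t$ into a partition of $U$ into two connected parts. Both parts are adjacent to $W$. The set $U$ has $d\le3$ other neighbours in the quotient, so one part is adjacent to all but at most one of them. Merge the other part into the missed neighbour, or into $W$ if none is missed. ∎

Given $G$ and $u,v$, a *lobe at $w$* is a component of $G-\{u,v,w\}$ adjacent to each of $u$, $v$ and $w$.

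**Lemma 4 (three paths).** *Let $uv$ be a nonedge of $G$. Suppose that $G-u-v$ is connected and that $G$ has $d$ internally disjoint $u$–$v$ paths. Then either*

1. *$G+uv$ has an exact model in which $\{u\}$ and $\{v\}$ are branch sets, or*
2. *$d=3$ and there are two lobes at some vertex.*

*Proof.* Grow the interiors of the paths into a partition $Y_1,\dots,Y_d$ of $G-u-v$. If these sets are pairwise adjacent, they form $K_{d+2}$ with $u$ and $v$. Otherwise $d=3$ and, say, $Y_1$ is not adjacent to $Y_3$.

If one vertex of $Y_2$ separates $Y_1$ from $Y_3$ in $G-u-v$, we have outcome 2. Otherwise, by Menger's theorem, $Y_2$ contains two disjoint paths from $N(Y_1)$ to $N(Y_3)$. Grow them into a partition $Y,Y'$ of $Y_2$.

If one part, say $Y$, is adjacent to both $u$ and $v$, then $u,\ v,\ Y,\ Y_1\cup Y',\ Y_3$ form $K_5$. Otherwise $u,v,Y,Y'$ form an induced 4-cycle, and with $Y_1,Y_3$ they form the octahedron. ∎

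## 3. Obstructed pairs fail the SIP

Write $H=G+uv$. Say that $(G,uv)$ *has a gap* if, for some edge lengths, $\Omega(G,uv)$ contains numbers $0<s<t$ and nothing between them. This section proves the following.

**Proposition 5.** *Every obstructed pair has a gap.*

The next lemma contains all the geometry needed.

**Lemma 6.** *Each of the following implies that $(G,uv)$ has a gap.*

*(a) In some contraction of $G$, the images of $u,v$ are distinct and nonadjacent, and this pair has a gap.*

*(b) $H$ has an exact $uv$-model in which $uv$ is the only edge between the branch sets of $u$ and $v$.*

*(c) $(G-C,uv)$ has a gap, where $u,v\notin C$, and either $N(C)$ is a clique of $H$, or $C$ is one vertex with the same neighbourhood as another vertex.*

*(d) $N_G(v)=\{x,y\}\subseteq N_G(u)$, where $xy$ is a nonedge and $(G-v,xy)$ has a gap.*

*Proof.* (a) Give length zero to the edges inside contracted sets, and give every other edge the length of its image.

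(b) By (a), we may assume that $H$ is a forbidden graph. For $K_{d+2}$, put the other $d$ vertices at affinely independent points of a hyperplane. Put $u$ and $v$ at heights $1$ and $2$ above one of these points. With the resulting lengths, $u$ and $v$ are each determined up to reflection, so $\Omega=\{1,3\}$.

For the octahedron, $G$ is a path $u\,m\,c\,v$ together with vertices $a,b$ joined to the whole path. Place $a,b,c,u,v$ as for $K_5$, and put $m$ at the midpoint of $ac$. Then $m$ is this midpoint in every realization. Hence $|bm|,|bc|$ determine $|ba|$, and $|ua|,|um|$ determine $|uc|$. Again $\Omega=\{1,3\}$.

(c) Let realizations $p,q$ of $G-C$ attain the two ends of the gap. It suffices to extend them to $G$ with equal edge lengths, since extra constraints cannot fill the gap.

In the first case, $N(C)\setminus\{v\}$ is a clique of $G$, so after an isometry $p$ and $q$ agree on it. In both realizations, put all of $C$ at the midpoint of $p(v)$ and $q(v)$. In the second case, put the vertex on top of its twin.

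(d) Let $0<s<t$ be the ends of the gap at $xy$, and put $\gamma=|ux|^2-|uy|^2$. Give $vx,vy$ the lengths $(t\pm s)/2$, so that $\delta=|vx|^2-|vy|^2=\pm st$. Choose the sign so that $\delta\ne\gamma$.

The possible values of $\rho=|xy|$ are now exactly $s$ and $t$. For both, $v$ lies on the line $xy$, and therefore
$$|uv|^2=|ux|^2+|vx|^2-\frac{(\rho^2+\gamma)(\rho^2+\delta)}{2\rho^2}.$$
The two values agree only if $\gamma\delta=s^2t^2$, that is, only if $\gamma=\delta$. Neither value is zero, since $|uv|=0$ also forces $\gamma=\delta$. ∎

*Proof of Proposition 5.* Let $(G,uv)$ be an obstructed pair without a gap and with the fewest vertices.

**Step 1: $H$ is prime, and $G$ has an exact $uv$-model.**

Some atom of $H$ containing $u,v$ has a $uv$-model. By Lemmas 2(a) and 6(c) and minimality, this atom is $H$. Make the model exact. By Lemma 6(b), it is still a model without the edge $uv$.

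**Step 2: $G$ is prime.**

Let $A$ be an atom of $G$ carrying this model, and suppose $A\ne G$. Since $H$ is prime, each component of $G-A$ contains exactly one of $u,v$. For $z\in\{u,v\}$, let $C_z$ be the component containing $z$ and let $Q_z=N_G(C_z)$. If $z\in A$, put instead $C_z=\emptyset$ and $Q_z=\{z\}$. In either case $Q_z$ is a clique, is a proper subset of $A$, and meets the branch set of $z$. So the model splits $Q_u\cup Q_v$.

Suppose that $Q_u\cup Q_v$ is not a clique. Choose a nonedge $st$ with $s\in Q_u$ and $t\in Q_v$, in different branch sets if possible. If that is impossible, any vertex of $Q_u\cup Q_v$ outside their branch set is adjacent to both, and Lemma 3 applies. Either way $A$ has an $st$-model. By Lemma 2(c) and minimality, $(A,st)$ has a gap. But this pair results from contracting $C_u$ into $s$ and $C_v$ into $t$, so Lemma 6(a) gives a contradiction.

So $Q_u\cup Q_v$ is a clique, and it equals $A$ because $H$ is prime. By symmetry we may assume
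$$|Q_v|\ge\lceil (d+2)/2\rceil\ge\max(d,2).$$
In particular $v\notin A$. Choose $s\in Q_u\setminus Q_v$, and partition $A-s$ into $d$ sets that each meet $Q_v$. Together with $C_u\cup\{s\}$ and $C_v$, they form a model as in Lemma 6(b), a contradiction.

**Step 3: separating $u$ from $v$ by two vertices.**

By Steps 1 and 2, $G-u-v$ is connected and $G$ has two internally disjoint $u$–$v$ paths. By Lemma 6(a,b), outcome 1 of Lemma 4 cannot occur in $G$, even after contractions inside $G-u-v$. Hence $d=3$.

Start with $G'=G$ and the model from Step 1. As long as $G'$ has three internally disjoint $u$–$v$ paths, Lemma 4 gives two lobes at some vertex $w$. By (M2), one of them contains no branch set. Contract it into $w$, and say that $w$ *absorbs* it. This amounts to adding $uw,vw$ and deleting the lobe. So by (M3) we keep a $uv$-model of $G'+uv$. We also keep two paths: $uwv$, and one through the other lobe.

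When the process stops, Menger's theorem gives vertices $x,y$ such that:

> **(i)** $\{x,y\}$ separates $u$ from $v$ in $G'$, and $G'$ has two internally disjoint $u$–$v$ paths.

A remaining vertex that has absorbed anything is adjacent to both $u$ and $v$, so it is $x$ or $y$. Thus $G'$ arises from $G$ by contracting sets $P_x$ into $x$ and $P_y$ into $y$, where $P_z$ is a possibly empty union of lobes of $G$ at $z$. By (M2), after exchanging $u$ and $v$ if necessary:

> **(ii)** The component $D$ of $G'-x-y$ containing $v$ contains no branch set.

We claim that we can also arrange the following.

> **(iii)** $D$ is adjacent to both $x$ and $y$ already in $G$.

Suppose that $G$ has no edge from $D$ to $x$. Then $P_x\ne\emptyset$ by (i). Form $G^*$ from $G$ by replacing $P_x$ with a single vertex $x'$ adjacent to $u,v,x$. By Lemma 6(a,c), $(G^*,uv)$ has no gap. The graph $H^*=G^*+uv$ has a $uv$-model, since it contracts to $G'+uv$.

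Moreover, $H^*$ is prime. Let $Q$ be a clique of $H^*$, and note that $H-(Q\setminus\{x'\})$ is connected. If $x'\notin Q$, then $H^*-Q$ is its image and is connected. If $x'\in Q$, then $Q\subseteq\{x',u,v,x\}$. By (i), the component of $G-\{u,v,x\}$ containing $y$ is another lobe at $x$. Paths through $P_x$ can be rerouted through it, so again $H^*-Q$ is connected.

By minimality, $P_x$ is just the vertex $x'$. Undo its contraction, lift the model, and use $x'$ in place of $x$. This preserves (i), (ii) and $D$, and $x'$ is adjacent to $v$. Treating $y$ in the same way gives (iii).

**Step 4: passing to a smaller graph.**

Let $R=G'-D$.

* If $u$ is adjacent in $R$ to neither $x$ nor $y$ (the *edge case*), put $S=\{x,y\}$ and $\Gamma=G$.
* Otherwise (the *triangle case*), put $S=\{u,x,y\}$ and $\Gamma=H$.

Let $J$ be $R$ with $S$ made into a clique. Call an edge of $J$ *new* if it is not an edge of $G$. All new edges lie within $S$.

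In the edge case no lobe was ever absorbed, so our model is a model of $G$. In both cases, (ii) and (M3) therefore restrict it to a model of $J$. It splits $\{u,x,y\}$, because the branch set of $v$ contains $x$ or $y$. Make it exact while keeping this property, and let $A$ be an atom of $J$ carrying it.

The vertices of $\Gamma$ outside $J$ attach to $J$ only in $S$, and $\Gamma$ is prime. So every clique cutset of $J$ contains a new edge. Also $J$ has a new edge, since otherwise $S$ would be a clique cutset of $\Gamma$. By Lemma 2(a), **$A$ contains a new edge**.

*Case A: $A$ contains $u$ and some $z\in\{x,y\}$ with $uz\notin E(G)$.*

Write $\{x,y\}=\{z,z'\}$. We choose $z$ so that $A$ has a $uz$-model and $A+uz$ is an induced subgraph of $R+xy+uz$.

In the edge case, $A$ contains $x$ and $y$, and we take $z$ outside the branch set of $u$. In the triangle case, we take $z$ nonadjacent to $u$ in $R$ if possible. Then $uz'\in E(R)$ whenever $z'\in A$, and Lemma 3 supplies the model.

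Now, in $G$, contract $D$ into $z$ and $P_{z'}$ into $z'$, obtaining $G''$. The nonedge $uv$ becomes the nonedge $uz$. By (iii), $G''+uz$ has $R+xy+uz$, and hence $A+uz$, as an induced subgraph. So $(G'',uz)$ is obstructed, directly in the triangle case and by Lemma 2(c) in the edge case. By minimality it has a gap, and Lemma 6(a) gives a contradiction.

*Case B: there is no such $z$.*

Then the new edge in $A$ is $xy$. If $u\in A$, then $ux,uy\in E(G)$. If $u\notin A$, let $C$ be its component in $J-A$. Then $x,y\in N_J(C)$. This is clear in the triangle case, and in the edge case it holds because $N_J(C)$ contains a new edge. Either way, Lemma 3 gives an $xy$-model of $A$.

If $u\in A$, put $R^\circ=R$. Otherwise form $R^\circ$ from $R$ as follows.

* If $C$ has a neighbour in $A-x-y$, contract $C$ into that neighbour. This vertex is adjacent to $x$ and $y$, since $N_J(C)$ is a clique.
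* If not, contract $C$ to one vertex. This vertex is adjacent to $x$ and $y$ by (i).

In all cases the image of $u$ is adjacent to $x$ and $y$ in $R^\circ$, and $A$ is an induced subgraph of $R^\circ+xy$. By minimality, $(R^\circ,xy)$ has a gap. By Lemma 6(d), adding a vertex $v$ adjacent to $x,y$ gives a gap at $uv$. The resulting graph is a contraction of $G$, so Lemma 6(a) gives the final contradiction. ∎

## 4. Unobstructed pairs have the SIP

### 4.1 Two lemmas on treewidth

In this subsection $d=3$. Let $J$ be 3-connected and let $C$ be a vertex set with $|N(C)|=3$. The *torso* of $C$ is $J[C\cup N(C)]$ with $N(C)$ made into a triangle. It is 3-connected, since a path leaving it can be shortcut through that triangle.

**Lemma 7.** *Let $J$ be 3-connected, with a triangle $abc$. If no model separates $a,b,c$, then $\operatorname{tw}J\le3$.*

*Proof.* Use induction on $|V(J)|$. Suppose first that $J-a-b$ has a cut vertex $w$. The torso of each component of $J-\{a,b,w\}$ is obtained by contracting the other components into $w$. It inherits the hypothesis, for $a$, $b$ and the image of $c$. Apply induction and glue the torsos along $abw$.

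Otherwise neither outcome of Lemma 4 holds for $J$ with the edge $ab$ deleted. By Menger's theorem, two vertices separate $a$ from $b$ in that graph. One is $c$. Call the other $h$.

Each component $C$ of $J-\{a,b,c,h\}$ has neighbourhood $\{a,c,h\}$ or $\{b,c,h\}$. By symmetry assume the former. Then $J-C-a-c$ is connected and contains $b$ and $h$. Contracting it gives the torso of $C$, which therefore has no model separating $a,h,c$. Apply induction and glue all these torsos to a $K_4$ on $a,b,c,h$. ∎

**Corollary 8.** *If $G$ is 3-connected, $uv$ is a nonedge, and $G+uv$ has no $uv$-model, then $\operatorname{tw}(G+uv)\le3$.*

*Proof.* Lemma 4 gives a cutset $\{u,v,w\}$. The torso of each of its components is a contraction of $G+uv$ with no $uv$-model. Apply Lemma 7 to the triangle $uvw$ and glue. ∎

**Lemma 9.** *Let $L$ be 3-connected or a triangle, with an edge $ab$ and a third vertex $c$. If $L+ca$ has no $ca$-model and $L+cb$ has no $cb$-model, then $\operatorname{tw}(L+ca+cb)\le3$.*

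*Proof.* Suppose not. By Lemma 7, $L+ca+cb$ has models separating $a,b,c$. Consider only those with the fewest branch sets. By (M1), they are all exact.

In such a model, let $W$ be the branch set of $c$. No edge of $L$ joins $W$ to the branch set of $a$ or of $b$, since it would make $ca$ or $cb$ redundant. Hence:

> $(*)$ In $L$, the set $W$ is adjacent to exactly two branch sets, $X_1$ and $X_2$.

The sets $X_1,X_2$ are adjacent. Let $O$ be the union of the branch sets other than $W,X_1,X_2$. Each $X_i$ is adjacent to exactly two branch sets in $O$. Let $R_i$ be a path in $X_i$ from a neighbour of one of them to a neighbour of the other.

In $L/W$ there is a 2-fan from $W$ to $O\cup R_1\cup R_2$ with one end in each $R_i$. There is also a 3-fan, since $L$ is 3-connected. By Perfect's theorem, there is a 3-fan $P_1,P_2,P_3$ in which $P_i$ ends in $R_i$ for $i=1,2$. Put $P_i'=P_i\cap(X_1\cup X_2)$. These are nonempty paths, by $(*)$.

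Repartition $X_1\cup X_2$ into two connected sets, again called $X_1,X_2$, with $R_i\cup P_i'\subseteq X_i$ and with $P_3'$ inside one of them, say $X_1$. This is again a model of the same kind.

Now $X_1$ contains two disjoint paths from $N(W)$ to $N(O)$. If $P_3$ ends in $R_1$, extend $P_1'$ and $P_3'$ along $R_1$ to its two ends. If $P_3$ ends in $O$, use $P_3'$, and extend $P_1'$ to an end of $R_1$. Grow these two paths into a partition $Y,Y'$ of $X_1$.

Let $B,B'$ be the branch sets in $O$ adjacent to $X_1$. We may assume that $Y$ is adjacent to $X_2$ and to $B$. Merge $Y'$ into $B'$ if they are adjacent, and into $B$ otherwise. The result is a model of the same kind in which $W$ is adjacent in $L$ to three branch sets. This contradicts $(*)$. ∎

### 4.2 Linkages with interval constraints

From now on each edge is assigned a compact interval of allowed lengths, and realizations must respect these intervals. An edge is *fixed* if its interval is a single point. For a connected graph, the space of realizations is compact modulo translations.

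**Lemma 10.** *If $\operatorname{tw}(G+uv)\le d$, then $|uv|$ takes every value of $\Omega(G,uv)$ on each connected component of the space of realizations. In particular, $\Omega(G,uv)$ is an interval.*

*Proof.* Let $p,q$ be realizations. Take a $d$-tree $T\supseteq G+uv$, and extend $p,q$ arbitrarily to any extra vertices. Let $\ell_p,\ell_q$ be their vectors of squared edge lengths on $T$. For $0\le t\le1$, the map $(\sqrt{1-t}\,p,\sqrt t\,q)$ into $\mathbb R^{2d}$ has squared lengths
$$\ell_t=(1-t)\ell_p+t\ell_q.$$
These lengths satisfy the interval constraints.

First suppose that $p$ and $q$ are in general position. Then $\ell_t$ makes every $(d+1)$-clique of $T$ a nondegenerate simplex. Place the first simplex in $\mathbb R^d$ continuously in $t$, starting from its position in $p$ and keeping one vertex still. Then attach the other simplices in order, each with its orientation in $p$. This gives a path $p_t$ with $p_0=p$ and squared lengths $\ell_t$.

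In general, approximate $p,q$ by maps in general position and apply (T2) to the resulting paths. The limit is a continuum containing $p$. Each of its members has squared lengths $\ell_t$ for some $t$, so is a realization of $G$. One member has squared lengths $\ell_q$, so has the same value of $|uv|$ as $q$. ∎

**Proposition 11.** *Let $u,v$ be distinct vertices of $G$, possibly adjacent. If $H=G+uv$ is 2-connected and has no $uv$-model, then $\Omega(G,uv)$ is an interval for all interval constraints.*

*Proof.* Use induction on the number of vertices, and then on the number of pairs other than $uv$ that are not fixed edges. We may assume that a realization exists. If $uv$ is an edge, delete it and intersect the result with its interval. So assume that $uv$ is a nonedge. By Lemma 10, we are done whenever $\operatorname{tw}H\le d$. In particular, assume $|V(H)|\ge d+2$.

**Step 1: we may assume that $H$ has no cutset $\{x,y\}$.**

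Otherwise, write $G$ as a union of two smaller induced subgraphs $G_1,G_2$ meeting in $\{x,y\}$, with $u,v\in G_1$. Take two disjoint paths from $\{u,v\}$ to $\{x,y\}$, grow them into a partition of $G_1+uv$, and contract the two parts. This turns $H$ into $G_2+xy$, and $uv$ into $xy$. So the 2-connected graph $G_2+xy$ has no $xy$-model, and $\Omega(G_2,xy)$ is a compact interval by induction.

Replace $G_2$ by an edge $xy$ with this interval. This does not change the possible values of $|uv|$. Induction applies again, since $G_1+xy+uv$ is a 2-connected contraction of $H$.

If $d\le2$, Lemma 4 now gives a $uv$-model, which is excluded. So $d=3$, $H$ is 3-connected, and $G$ is 2-connected.

Call a two-vertex cutset $\{x,y\}$ of $G$ a *hinge*. By Corollary 8, we may assume that one exists. Since $H-x-y$ is connected, $G-x-y$ has exactly two components, $C_u\ni u$ and $C_v\ni v$. Each is adjacent to both $x$ and $y$. Put $G_u=G-C_v$ and $G_v=G-C_u$.

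**Step 2: we may assume that every hinge is a fixed edge.**

Suppose that the hinge $\{x,y\}$ is not one. The graph $G_u+xy$ has no $xy$-model. Otherwise one of $x,y$ lies outside the branch set of $u$, and adding $C_v$ to its branch set gives a $uv$-model of $H$. The same holds for $G_v+xy$. By induction,
$$\Omega(G,xy)=\Omega(G_u,xy)\cap\Omega(G_v,xy)$$
is an interval.

Also, $H+xy$ has no $uv$-model. Suppose it had one. By (M2) we may assume that $C_v$ contains no branch set, so that it is covered by the branch sets of $x$ and $y$. An $x$–$y$ path through $C_v$ then makes the edge $xy$ redundant, giving a $uv$-model of $H$.

So, by induction, fixing $|xy|$ at any possible value leaves an interval of values of $|uv|$. By (T1), the set of pairs $(|xy|,|uv|)$ is connected, and we are done in this case.

**Step 3: shortening the side of $u$.**

Suppose first that every hinge has $C_u=\{u\}$. Then the only hinge is $N_G(u)=\{a,b\}$. Since $ab$ is an edge, $L=G-u$ is 3-connected. The graphs $L+va$ and $L+vb$ arise from $H$ by contracting $ua$ and $ub$ respectively. So Lemma 9 gives $\operatorname{tw}(L+va+vb)\le3$. Attaching $u$ to the triangle $abv$ shows that $\operatorname{tw}H\le3$, and we are done.

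Otherwise, choose a hinge $\{x,y\}$ with $|C_u|$ smallest subject to $|C_u|\ge2$. We claim that
$$\operatorname{tw}(G_u+ux)\le3\qquad\text{and}\qquad\operatorname{tw}(G_u+uy)\le3.\tag{1}$$

For $z\in\{x,y\}$, the graph $G_u+uz$ arises from $H$ by contracting $C_v$ into $z$, so it has no $uz$-model. If $G_u$ is 3-connected, (1) follows from Lemma 9.

If not, consider any cutset of $G_u$ of size at most two. Since $xy$ is an edge, this is a hinge of $G$ whose component containing $u$ is smaller than $C_u$. By our choice it must be $N_G(u)=\{a,b\}$. Thus $L=G_u-u$ is 3-connected or a triangle. For $z\in\{x,y\}\setminus\{a,b\}$, the first paragraph of this step, with $z$ in place of $v$, gives $\operatorname{tw}(G_u+uz)\le3$. At least one such $z$ exists, and for $z\in\{a,b\}$ we have $G_u+uz=G_u$. This proves (1).

Now map the realizations of $G_u$ to the plane by $(|ux|,|uy|)$. By (1) and Lemma 10, each component maps to a continuum touching all four sides of the rectangle
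$$\Omega(G_u,ux)\times\Omega(G_u,uy).$$
By (T3), any two of these continua meet. So the whole image $Z$ is connected. Since $xy$ is fixed, every realization of $G_u$ extends to $G$, and $Z$ is also the image of the realizations of $G$.

Over a point of $Z$, the possible values of $|uv|$ are those for $G_v$ with $u$ attached by fixed edges $ux,uy$. They form an interval by induction, applied to the smaller graph $H/C_u$. By (T1), the set of triples $(|ux|,|uy|,|uv|)$ is connected. Hence $\Omega(G,uv)$ is an interval. ∎

### 4.3 Proof of Theorem 1

Obstructed pairs fail the $d$-SIP by Proposition 5. Conversely, let $(G,uv)$ be unobstructed, give its edges fixed lengths, and use induction on $|V(G)|$.

If $H=G+uv$ is prime, then either $H=K_2$ and $\Omega=[0,\infty)$, or Proposition 11 applies.

Otherwise $H$ has a clique cutset $Q$. Write $G$ as a union of two smaller induced subgraphs $G_1,G_2$ meeting in $Q$, with $u,v\in G_1$. Realizations of $G_1$ and $G_2$ can be glued by an isometry exactly when their distances on $Q$ agree.

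* If $\{u,v\}\not\subseteq Q$, then $\Omega(G,uv)$ is either empty or equal to $\Omega(G_1,uv)$.
* If $\{u,v\}\subseteq Q$, then $\Omega(G,uv)=\Omega(G_1,uv)\cap\Omega(G_2,uv)$.

The smaller pairs are unobstructed, so in both cases induction gives an interval. ∎

## 5. The characterization fails for every $d\ge4$

For every $d$, the graph $K_{d+2}$ is a forbidden minor for $d$-flattenability. Indeed, the regular simplex on $d+2$ points does not fit in $\mathbb R^d$, while every proper minor has treewidth at most $d$ and so is $d$-flattenable [3]. The following example therefore disproves the conjecture in [6] that Theorem 1 holds in all dimensions.

**Proposition 12.** *For every $d\ge4$ there is a pair $(G,uv)$ with the $d$-SIP such that $G+uv$ is prime and has a $uv$-preserving $K_{d+2}$ minor.*

*Proof.* Partition the vertices of $K_{d+2}$ into sets $X$ and $Y$ of sizes $3$ and $d-1$. Form $G$ by joining a new vertex $u$ to $X$ and a new vertex $v$ to $Y$. Contracting $u$ into a vertex of $X$ and $v$ into a vertex of $Y$ gives the required minor.

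To see that $G+uv$ is prime, delete a clique $Q$. If $Q$ avoids $u$ and $v$, every remaining vertex is adjacent to an end of the edge $uv$. If $Q$ contains $u$, it avoids $Y$, and the remaining graph is connected. The case $v\in Q$ is symmetric.

For any lengths, all realizations of $K_{d+2}$ are congruent. If one exists, fix it. Since $|X|,|Y|\le d-1$, the affine hulls of $X$ and $Y$ have codimension at least two. The possible positions of $u$ therefore form the empty set, a point, or a sphere of positive dimension. The same holds, independently, for $v$. So $\Omega(G,uv)$ is empty or a continuous image of a connected set, and hence an interval. ∎
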